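\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\newtheorem*{MainA}{Theorem \ref{V2}}
\newtheorem*{MainB}{Theorem \ref{anr}}
\newtheorem*{MainC}{Theorem \ref{apo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Thin partitions of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karassev, Krupski, Todorov and Valov proved that an $n$-dimensional
homogeneous continuum is a strong Cantor $n$-manifold. We obtain the
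stronger conclusion that it is a $V^n$-continuum in the sense of
Alexandroff in two cases. The first is $n=2$, with no further hypothesis:
in fact, every homogeneous continuum of dimension at least two is a
$V^2$-continuum. The second is that of ANR-continua of any finite
dimension, where the result was conjectured by Krupski. We also show that
every decomposable homogeneous continuum of dimension greater than one is
aposyndetic, which answers a question of Rogers.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Continua and compacta are metric throughout, and cohomology means
\v{C}ech cohomology.

Urysohn's Cantor $n$-manifolds, the compacta which no closed set of
dimension $\le n-2$ separates, have three classical refinements. A
continuum is a \emph{strong Cantor $n$-manifold} if, whenever countably
many proper closed sets cover it, two of them meet in a set of dimension
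$\ge n-1$. It is a \emph{Mazurkiewicz $n$-manifold} if any two non-empty
open sets can be joined by a continuum avoiding any prescribed set of
dimension $\le n-2$. The third notion is due to Alexandroff \cite{Al}. An
\emph{$\epsilon$-map} is a map whose fibers have diameter $<\epsilon$.

\begin{dfn}
A continuum $X$ is a \emph{$V^n$-continuum} if for any disjoint closed
sets $X_0,X_1\subset X$ with non-empty interiors there is $\epsilon>0$
such that no partition between $X_0$ and $X_1$ admits an $\epsilon$-map
onto a compactum $Y$ with $\dim Y\le n-2$. Replacing $\dim Y$ by the
cohomological dimension $\dim_GY$, where $G$ is an Abelian group, we get
\emph{$V^n$-continua with respect to $\dim_G$}.
\end{dfn}

A $V^n$-continuum is a Mazurkiewicz $n$-manifold, and the latter is a
strong Cantor $n$-manifold \cite{HT}. Neither implication can be reversed
\cite{KKTV}.

Krupski \cite{Kr} proved that $n$-dimensional homogeneous continua are
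Cantor $n$-manifolds. Karassev, Krupski, Todorov and Valov
\cite[Theorem 4.7]{KKTV} showed that they are strong Cantor
$n$-manifolds, and treated several other dimension functions as well.
Todorov and Valov \cite[Questions 2.4 and 2.7]{TV1} asked whether they are
$V^n$-continua, or at least Mazurkiewicz manifolds. Our main results are
the following.

\begin{MainA}
Every homogeneous continuum $X$ with $2\le\dim X\le\infty$ is a
$V^2$-continuum.
\end{MainA}

\begin{MainB}
Let $X$ be a homogeneous continuum with $\dim_GX=n\ge2$. If $X$ is an ANR,
or if $H^n(X;G)\ne0$, then $X$ is a $V^n$-continuum with respect to
$\dim_G$. In particular, every homogeneous ANR-continuum of covering
dimension $n$ is a $V^n$-continuum.
\end{MainB}

The method also settles a problem about the structure of homogeneous
continua. Recall that $X$ is \emph{aposyndetic} if for any distinct points
$x,y$ some subcontinuum contains $x$ in its interior and misses $y$.

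\begin{MainC}
If a decomposable homogeneous continuum is not aposyndetic, then it is
one-dimensional, and the elements of its aposyndetic decomposition are
hereditarily indecomposable.
\end{MainC}

Let us compare these statements with earlier work. Krupski and Valov
\cite{KV} proved the Mazurkiewicz property, for $F_\sigma$-sets, under the
assumption of local connectedness. The property $V^n$ was known for
strongly locally homogeneous continua \cite{KKTV2}, and for homogeneous
continua satisfying \emph{both} hypotheses of Theorem~\ref{anr}
\cite{KTV,V1}. Theorem~\ref{V2} answers the two questions of Todorov and
Valov for covering dimension two. In particular, no zero-dimensional set
cuts a homogeneous continuum of dimension $\ge2$ between two non-empty
open sets. The last assertion of Theorem~\ref{anr} is a conjecture of
Krupski (see \cite{TV1}), posed again in \cite[Question 1.2]{TV2} and
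\cite[Question 4.3(1)]{V2}. Theorem~\ref{apo} answers questions of Rogers
(see the discussion of aposyndetic decompositions in \cite{Pe}). Rogers
had shown that the elements of the decomposition are cell-like \cite{R2}
and that the quotient is one-dimensional \cite{R3}. For $n\ge3$ and
arbitrary homogeneous continua we do not decide the $V^n$ question.

As in \cite{Kr,KKTV}, the basic tool is Effros' theorem, and the passage
to an invariant decomposition follows \cite{KKTV}. Outlet points come from
Krupski and Prajs \cite{KP}. Lifting small homeomorphisms to covering
spaces is a technique of Rogers, and the argument with optimal chains in
Proposition~\ref{line} is modelled on Aubry--Mather theory \cite{Ma}.
Lemma~\ref{unique} is close to known results on invariance of domain in
homogeneous ANR's \cite{Se,V2}. The main new steps are
Proposition~\ref{HI}, the analysis of necks in Section~4, and the
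continuation of cycles along a chain of homeomorphisms in Section~2.

\section{Homogeneous ANR-continua}

We write $H(X)$ for the group of homeomorphisms of $X$. An element of
$H(X)$ is a \emph{$\delta$-homeomorphism} if it moves every point by less
than $\delta$.

\begin{thm}[Effros \cite{Ef}]
If $X$ is a homogeneous continuum and $\delta>0$, there is $\delta'>0$
such that any point of $X$ can be sent to any point within distance
$\delta'$ of it by a $\delta$-homeomorphism.
\end{thm}

We use two consequences.
\begin{itemize}
\item[(E1)] If $x_k\to x$, there are $h_k\in H(X)$ converging uniformly to
the identity with $h_k(x)=x_k$.
\item[(E2)] Any two points of a continuum $X'\subset X$ are the ends of a
sequence $x_0,\dots,x_m$ in $X'$ with $x_i=h_i(x_{i-1})$ for some
$\delta$-homeomorphisms $h_i$ of $X$. In particular, the
$\delta$-homeomorphisms generate a transitive group.
\end{itemize}

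The next lemma is essentially due to Alexandroff \cite{Al} and Kuz'minov
\cite{Kuz}; compare \cite[Theorem 2.6]{KKTV}.

\begin{lem}\label{carrier}
Let $(X,A)$ be a compact pair, $n\ge2$ and $0\ne\alpha\in H^n(X,A;G)$.
There is a minimal closed set $M$ such that $\alpha$ is non-zero on
$(M,M\cap A)$. Any such $M$ has $\dim_GM\ge n$ and is a $V^n$-continuum
with respect to $\dim_G$.
\end{lem}

\begin{proof}
The set $M$ exists by the continuity of cohomology. Below, all groups are
taken relative to the trace of $A$. Let $X_0,X_1\subset M$ be disjoint
closed sets with non-empty interiors in $M$, and let
$M_i=M\setminus\inte X_{1-i}$. By minimality, $\alpha$ vanishes on $M_0$
and $M_1$. So $\alpha|M$ is the Mayer--Vietoris coboundary of some
$\gamma\in H^{n-1}(M_0\cap M_1)$. By naturality, $\alpha|M$ is also the
coboundary of $\gamma|P$ for every partition $P$ between $X_0$ and $X_1$.
Hence $\gamma|P\ne0$, and in particular $M$ is connected.

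The class $\gamma$ comes from the nerve of a finite open cover; let
$\epsilon$ be a Lebesgue number of this cover. If $g\colon P\to Y$ is a
surjective $\epsilon$-map, then $\gamma|P$ comes from
$H^{n-1}(Y,g(P\cap A);G)$. Therefore $\dim_GY\ge n-1$.
\end{proof}

In the rest of this section $X$ is a homogeneous continuum with
$\dim_GX=n\ge2$. For open $U\subset X$ let
$H^n_c(U)=H^n(X,X\setminus U;G)$, and let $\iota$ denote the homomorphisms
induced by inclusions of open sets. Since the groups $H^{n+1}_c$ vanish,
the Mayer--Vietoris sequence and continuity give
\begin{equation}\label{gen}
H^n_c(U)=\sum_{O\in\omega}\iota H^n_c(O)
\quad\text{for every open cover $\omega$ of $U$.}
\end{equation}
Write $U'\Subset U$ if $\cl U'\subset U$. In a compact ANR, close maps are
joined by small homotopies. So, if $X$ is an ANR and $U'\Subset U$, every
map $\varphi\colon X\to X$ close enough to the identity satisfies
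\begin{equation}\label{small}
\varphi^{-1}(U')\subset U\quad\text{and}\quad
\iota\varphi^*=\iota\colon H^n_c(U')\to H^n_c(U).
\end{equation}

A \emph{cycle on $U$} is a homomorphism $z\colon H^n_c(U)\to\Q/\Z$. Cycles
restrict to open subsets by means of $\iota$, and by \eqref{gen} a cycle
which vanishes locally is zero. For $h\in H(X)$, the composition
$hz=z\circ h^*$ is a cycle on $h(U)$.

\begin{lem}\label{unique}
Suppose $X$ is an ANR and $z$ is a cycle on $U$.
\begin{enumerate}
\item If $U'\Subset U$ and $h\in H(X)$ is close enough to the identity,
then $U'\subset h(U)$ and $hz=z$ on $U'$.
\item If $U$ is connected and $z$ vanishes on a non-empty open set, then
$z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \eqref{small}. For (2), let $S$ be the set of points of $U$ on
no neighborhood of which $z$ vanishes. It is closed in $U$, and the
corresponding set for $hz$ is $h(S)$. By (1), if $x\in S$ then $h(x)\in S$
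for all $h$ close to the identity. So $S$ is open by Effros' theorem.
Since $S\ne U$, it is empty.
\end{proof}

\begin{thm}\label{anr}
Let $X$ be a homogeneous continuum with $\dim_GX=n\ge2$. If $X$ is an ANR,
or if $H^n(X;G)\ne0$, then $X$ is a $V^n$-continuum with respect to
$\dim_G$. In particular, every homogeneous ANR-continuum of covering
dimension $n$ is a $V^n$-continuum.
\end{thm}

\begin{proof}
Let $X_0,X_1$ be disjoint closed sets with non-empty interiors.

Suppose first that $H^n(X;G)\ne0$. Applying \eqref{gen} to the cover of
$X$ by the sets $h(\inte X_0)$, $h\in H(X)$, we find a non-zero
$\alpha\in H^n(X;G)$ which vanishes on $X\setminus\inte X_0$. Let $M$ be a
minimal closed set with $\alpha|M\ne0$. As $\alpha$ comes from a
polyhedron, it is fixed by all sufficiently small homeomorphisms. By (E2),
some $g\in H(X)$ fixes $\alpha$ and sends a point of $M$ into $\inte X_1$.
Then $\alpha|g(M)\ne0$, so $g(M)$ meets $\inte X_0$ too. Every partition
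between $X_0$ and $X_1$ restricts to a partition of $g(M)$, and
Lemma~\ref{carrier} gives the required $\epsilon$.

Now let $X$ be an ANR. Since $\dim_GX=n$, some open set carries a non-zero
cycle $z$. By \eqref{gen} and homogeneity we may assume that this set $U$
is connected and contains a point $x_0\in\inte X_0$. Fix an open set $O$
with $x_0\in O\Subset U$. By Lemma~\ref{unique}(1) and (E2), there are
$h_1,\dots,h_m\in H(X)$ such that $h_kz=z$ on $O$ for each $k$, and
$h_1\cdots h_m(x_0)\in\inte X_1$. For $0\le k\le m$ put
$$g_k=h_1\cdots h_k,\quad x_k=g_k(x_0),\quad U_k=g_k(U),\quad z_k=g_kz.$$
Then $z_k$ is a non-zero cycle on $U_k$, and $z_{k+1}=z_k$ on the
neighborhood $g_k(O)$ of $x_k$. Choose connected open sets
$U_k'\Subset U_k$ with $x_k\in U_k'$ and, for $k\ge1$, $x_{k-1}\in U'_k$.
Take $\eta>0$ such that \eqref{small} holds for all the pairs $(U_k',U_k)$
and all maps $\eta$-close to the identity, and such that
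$$B(x_k,2\eta)\subset g_k(O),\quad B(x_0,2\eta)\subset X_0,\quad
B(x_m,2\eta)\subset X_1.$$
Since $X$ is a compact ANR, there is $\epsilon>0$ such that for every
$\epsilon$-map $q$ of $X$ onto a compactum $X'$ there is a map
$b\colon X'\to X$ with $bq$ $\eta$-close to the identity (see, e.g., the
Appendix of \cite{KKTV2}).

Suppose that a partition $P$ between $X_0$ and $X_1$ admits an
$\epsilon$-map onto $Y$, where $\dim_GY\le n-2$. Let $q\colon X\to X'$
collapse the fibers of this map, and take $b$ as above. Then
$X'\setminus Y$ is the union of disjoint open sets $W_i\supset q(X_i)$,
$i=0,1$. The groups $H^{n-1}_c$ and $H^n_c$ of open subsets of $Y$ vanish.
Therefore
$$H^n_c(W)=H^n_c(W\cap W_0)\oplus H^n_c(W\cap W_1)$$
for all open $W\subset X'$, and the projections $e_0,e_1$ commute with
$\iota$. Define cycles on $U_k'$ by
$$z_k^i=z_k\circ\iota\circ q^*\circ e_i\circ b^*,\qquad i=0,1.$$
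By \eqref{small}, $z_k^0+z_k^1=z_k$ on $U_k'$.

The restriction of $z_k^i$ to an open set depends only on the restriction
of $z_k$ to the $\eta$-neighborhood of that set. Hence $z_k^1=z_{k+1}^1$
near $x_k$. Moreover $b^{-1}B(x_0,\eta)\subset W_0$, so $z^1_0=0$ near
$x_0$. Applying Lemma~\ref{unique}(2) successively, we get $z_k^1=0$ for
$k=0,\dots,m$. Similarly, $z_m^0$ vanishes near $x_m$, and so $z_m^0=0$.
Thus $z_m$ vanishes on $U_m'$, and hence on $U_m$, a contradiction.

For the last assertion take $G=\Z$, and recall that $\dim_\Z=\dim$ for
finite-dimensional compacta. The case $n=1$ is just connectedness.
\end{proof}

\section{Thin partitions and invariant decompositions}

We freely use the boundary bumping theorem, and the fact that two closed
subsets of a compactum which no continuum joins lie in complementary
clopen sets \cite[\S47]{Ku}. Limits of closed sets are taken in the
Hausdorff metric.

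A compact set is \emph{$\epsilon$-thin} if it is a finite union of
pairwise disjoint closed sets of diameter $<\epsilon$. Equivalently, it
admits an $\epsilon$-map into a zero-dimensional space. Two disjoint
closed sets are \emph{thinly separated} if there are $\epsilon$-thin
partitions between them for all $\epsilon>0$. So a continuum is a
$V^2$-continuum exactly when no two closed sets with non-empty interiors
are thinly separated.

An \emph{$\epsilon$-neck} on $X$ is a map $f\colon X\to\R/\Z$ whose
support $\supp f=\cl\{x:f(x)\ne0\}$ has diameter $<\epsilon$. Let $P$ be
an $\epsilon$-thin partition between $X_0$ and $X_1$. Enlarge its pieces
to open sets $V_1,\dots,V_N$ of diameter $<\epsilon$ whose closures are
pairwise disjoint and miss $X_0\cup X_1$. Take $u\colon X\to[0,1]$ which,
outside $\bigcup V_j$, equals $i$ on the side of $P$ containing $X_i$. Put
$f_j=u\bmod1$ on $V_j$ and $f_j=0$ elsewhere. We obtain $\epsilon$-necks,
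with pairwise disjoint supports missing $X_0\cup X_1$, such that
\begin{equation}\label{necks}
f_1+\dots+f_N=u\bmod 1,\qquad u|X_0=0,\qquad u|X_1=1.
\end{equation}

\begin{re}\label{two}
If a compactum has dimension $\ge2$, some map from a closed subset to the
circle does not extend over it. By Lemma~\ref{carrier} with $G=\Z$, it
contains a $V^2$-continuum of dimension $\ge2$. By the sum theorem, such
continua can be taken arbitrarily small. In a homogeneous continuum of
dimension $\ge2$, they can also be taken through any given point, by (E1).
\end{re}

Let $Y$ be a continuum and $K\subset Y$ a closed set. A point $v\in K$ is
an \emph{outlet} of $K$ in $Y$ if every continuum in $Y\setminus\{v\}$
which meets $K$ is contained in $K$. By boundary bumping, such a set $K$
is connected. Recall that $Y$ is hereditarily indecomposable if any two
intersecting subcontinua are nested.

\begin{lem}\label{sweep}
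Let $Y$ be a continuum. Suppose that for every $v\in Y$ there is a compact
connected family $\mathcal E_v$ of closed subsets of $Y$, containing
$\{v\}$ and $Y$, such that $v$ is an outlet of each of its members. Then
$Y$ is hereditarily indecomposable.
\end{lem}

\begin{proof}
Let $K\in\mathcal E_v$, and let $L$ be a continuum with $v\in L$ and
$L\not\subset K$. We claim that $K\subset L$. Take
$z\in K\setminus\{v\}$. The members of $\mathcal E_z$ which miss $v$ form
a non-empty proper open subfamily, and they all lie in $K$ because $v$ is
an outlet of $K$. A boundary point $K'$ of this subfamily satisfies
$v\in K'\subset K$. So $L$ meets $K'$ and is not contained in it. Since
$z$ is an outlet of $K'$, we get $z\in L$, as claimed.

Thus every continuum $L\ni v$ is comparable with every member of
$\mathcal E_v$. The non-empty closed subfamilies $\{K:K\subset L\}$ and
$\{K:K\supset L\}$ cover $\mathcal E_v$, so they intersect, that is,
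$L\in\mathcal E_v$. Consequently any two continua containing $v$ are
nested.
\end{proof}

A decomposition of a homogeneous continuum $X$ into continua is
\emph{invariant} if $H(X)$ permutes its elements. The elements are then
homogeneous and mutually homeomorphic. By (E1), the element containing $x$
depends continuously on $x$.

\begin{pro}\label{HI}
Let $\mathcal Y$ be an invariant decomposition of a homogeneous continuum
$X$ into non-degenerate continua. Suppose that for every $\epsilon>0$ some
subcontinuum $X'$, which is a union of elements of $\mathcal Y$, has an
$\epsilon$-thin partition between two of these elements. Then the elements
of $\mathcal Y$ are hereditarily indecomposable and one-dimensional.
\end{pro}

\begin{proof}
Let $\epsilon$ be smaller than the diameters of all elements. Take $X'$,
the two elements $X_0,X_1$, and functions $u,f_1,\dots,f_N$ on $X'$ as in
\eqref{necks}. Put $\theta=1/(2N+2)$. Choose $\delta<\epsilon$ such that
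these functions vary by less than $\theta$ between $\delta$-close points.
By (E2), there are elements $X_0=Y^0,Y^1,\dots,Y^m=X_1$ in $X'$ and
$\delta$-homeomorphisms $h_i$ with $h_i(Y^{i-1})=Y^i$.

Let $u_j^0=0$ on $Y^0$. Inductively, let $u_j^i\colon Y^i\to\R$ be the
lift of $f_j|Y^i$ with $|u_j^ih_i-u_j^{i-1}|<\theta$. The function
$u-\sum_ju_j^i$ is integer-valued on $Y^i$, vanishes for $i=0$, and
changes by less than $1$ at each step. So it vanishes for all $i$. The
functions $u_j^m$ are therefore integer constants with sum $1$. Fix $j$
with $u_j^m\ge1$, and put
$$V=\supp f_j,\qquad E^i=V\cup\{y\in Y^i:u_j^i(y)\ge1\}.$$
Then $E^0=V$ and $E^m=V\cup Y^m$. As $u^i_j$ is integer-valued off $V$,
the Hausdorff distance between $E^{i-1}$ and $E^i$ is at most $\delta$.

Let $a$ be the last index with $E^a=V$, and $b$ the first index greater
than $a$ with $Y^b\subset E^b$. For $a<i<b$ the function $u_j^i$ is not
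constant, so $Y^i$ meets $V$. It follows that $Y^b$, too, comes within
$\delta$ of $V$; if $b=a+1$, this holds because $Y^b\subset E^b$.

Now let $\epsilon\to0$ along a sequence for which $V$ converges to a point
$v$ and the finite families $\{E^a,\dots,E^b\}$ converge to a family
$\mathcal E$. This family is compact and connected. Let $Y$ be the element
containing $v$. The elements $Y^i$, $a<i\le b$, converge to $Y$. So all
members of $\mathcal E$ lie in $Y$ and contain $v$, and
$\{v\},Y\in\mathcal E$.

We check that $v$ is an outlet of each $K\in\mathcal E$. Let
$L\subset Y\setminus\{v\}$ be a continuum and $y\in K\cap L$. At the
$k$-th stage choose a set $E^i$, so that these sets converge to $K$, and
choose points $y_k\in E^i$ converging to $y$. By (E1), $y_k=g_k(y)$ with
$g_k\to\mathrm{id}$. For large $k$ the continuum $g_k(L)$ lies in $Y^i$
and misses $V$. So $u_j^i$ is constant on it, and $g_k(L)\subset E^i$. In
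the limit, $L\subset K$.

By homogeneity, such a family exists for every point of $Y$. By
Lemma~\ref{sweep}, $Y$ is hereditarily indecomposable. Finally, Rogers
\cite{R1} proved that homogeneous hereditarily indecomposable continua are
tree-like, so $\dim Y=1$.
\end{proof}

A subcontinuum $Y$ is \emph{terminal} if every continuum meeting $Y$
contains it or is contained in it. Jones \cite{Jo} (see also \cite{R2})
proved that a decomposable homogeneous continuum which is not aposyndetic
has a canonical, hence invariant, decomposition into non-degenerate proper
terminal subcontinua. This is its \emph{aposyndetic decomposition}.

\begin{thm}\label{apo}
If a decomposable homogeneous continuum is not aposyndetic, then it is
one-dimensional, and the elements of its aposyndetic decomposition are
hereditarily indecomposable.
\end{thm}

\begin{proof}
Let $Y$ be an element of the decomposition of such a continuum $X$, and
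let $O$ be an open set of diameter $<\epsilon$ meeting $Y$. Take a
continuum $X'\supsetneq Y$ so close to $Y$ that every element meeting $X'$
meets $O$. By terminality, $X'$ is a union of elements; let $Y'\ne Y$ be
one of them. A continuum joining $Y$ and $Y'$ contains $Y$, so it meets
$O$. Hence $X'\setminus O$ is the union of disjoint closed sets
$A\supset Y\setminus O$ and $A'\supset Y'\setminus O$. Any partition in
$X'$ between $A\cup Y$ and $A'\cup Y'$ lies in $O$, and so is
$\epsilon$-thin.

By Proposition~\ref{HI}, $Y$ is hereditarily indecomposable and
one-dimensional. All sufficiently small continua meeting $Y$ lie in $Y$,
so $\dim X=1$ by Remark~\ref{two}.
\end{proof}

\section{Homogeneous continua of dimension at least two}

Let $X$ be a non-degenerate continuum.

\begin{dfn}
A continuum $S\subset X$ is a \emph{sheet} if for every $\eta>0$ there is
$\epsilon>0$ such that each $\epsilon$-thin subset of $X$ is disjoint from
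some continuum within Hausdorff distance $\eta$ of $S$. Two points belong
to the same \emph{leaf} if they are joined by a finite chain of
consecutively intersecting sheets.
\end{dfn}

The family of sheets is compact and $H(X)$-invariant, and it contains the
singletons. Leaves are connected. A sheet cannot meet the interiors of two
thinly separated sets. Here is a converse.

\begin{lem}\label{sep}
If no sheet meets both of the disjoint closed sets $A_0,A_1$, then they
are thinly separated.
\end{lem}

\begin{proof}
Choose open sets $W_i\supset A_i$, with disjoint closures, such that no
sheet meets both closures. The continua meeting both closures form a
compact family. So they are covered by finitely many open families
$\mathcal U_\nu$ such that, for each $\nu$, there are arbitrarily thin sets
meeting all members of $\mathcal U_\nu$. If $Q$ is $\epsilon$-thin, so is
$Q\cup Q'$ for every sufficiently thin $Q'$. By induction, there is an
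$\epsilon$-thin set $Q$ meeting every continuum from $\cl W_0$ to
$\cl W_1$.

A continuum from $A_0$ to $A_1$ contains such a continuum disjoint from
$W_0\cup W_1$, so it meets $Q\setminus(W_0\cup W_1)$. Let $O$ be an open
neighborhood of this last set which misses $A_0\cup A_1$ and has
$\epsilon$-thin closure. No continuum in $X\setminus O$ joins $A_0$ and
$A_1$. Hence $O$ contains a partition between them.
\end{proof}

\emph{From now until the end of the section we assume that $X$ is a
homogeneous continuum with $\dim X\ge2$ which is not a $V^2$-continuum.}
We fix thinly separated closed sets $X_0,X_1$ and non-empty open sets
$U_i\Subset\inte X_i$. No sheet meets both $U_0$ and $U_1$.

\begin{lem}\label{dense}
Every leaf is dense in $X$.
\end{lem}

\begin{proof}
Let $Y_x$ be the closure of the leaf of $x$, and let $y\in Y_x$. Take
points $y_k\to y$ in the leaf of $x$, and $h_k\to\mathrm{id}$ with
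$h_k(y)=y_k$. Then $h_k(Y_y)=Y_x$, so $Y_y=Y_x$. Thus the sets $Y_x$ form
an invariant decomposition.

By Remark~\ref{two}, $X$ contains a $V^2$-continuum $M$ with
$\dim M\ge2$. Any two points of $M$ lie in a common sheet, since otherwise
Lemma~\ref{sep} would apply to small closed neighborhoods of these points.
So $\dim Y_x\ge2$. Two distinct elements would be thinly separated by
Lemma~\ref{sep}, contrary to Proposition~\ref{HI}.
\end{proof}

Note that if every continuum which misses $v$ and meets a set $A$ lies in
$A$, then $\cl A$ has the same property. Indeed, by (E1), a continuum
missing $v$ and meeting $\cl A$ is a limit of continua missing $v$ and
meeting $A$.

\begin{lem}\label{nooutlet}
No non-degenerate proper subcontinuum of $X$ has an outlet in $X$.
\end{lem}

\begin{proof}
Let $\mathcal O_z$ be the family of proper subcontinua with outlet $z$. We
first record three facts.

(a) \emph{Every $K\in\mathcal O_z$ has empty interior.} A sheet $S$
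meeting $\inte K$ is a limit of continua which meet $K$ and miss $z$, so
$S\subset K$. The same applies to $h(S)$ for $h$ close to the identity.
Hence $S\subset\inte K$ by Effros' theorem. So $\inte K$ is a union of
leaves, and it is empty by Lemma~\ref{dense}.

(b) \emph{If $K\in\mathcal O_z$, $K'\in\mathcal O_{z'}$ and $z'\in K$,
then $K\cup K'\in\mathcal O_z$.} The union is proper by (a). A continuum
which misses $z$ and meets the union either meets $K$, and then lies in
$K$, or misses $z'$, and then lies in $K'$.

(c) \emph{If $x_i\in U_i$, then
$\mathcal O_{x_0}\cap\mathcal O_{x_1}=\varnothing$.} By
Lemma~\ref{dense}, some sheet meets a given proper subcontinuum without
lying in it. This sheet contains all outlets of the subcontinuum.

Suppose the lemma is false, and put $D_z=\cl\bigcup\mathcal O_z$. This is
a non-degenerate continuum with outlet $z$, and $h(D_z)=D_{h(z)}$ for
$h\in H(X)$.

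Assume that $D_z=X$ for some, hence all, $z$. Take $x_0\in U_0$, then
$K\in\mathcal O_{x_0}$ containing a point $x_1\in U_1$, and then
$K'\in\mathcal O_{x_1}$ not contained in $K$. We have $x_0\in K'$. By (b),
$K\cup K'$ contradicts (c).

So $D_z\in\mathcal O_z$, and (b) gives $D_y\subset D_z$ for $y\in D_z$. By
Zorn's lemma one of the sets $D_z$ is minimal, and by homogeneity all of
them are. They therefore form an invariant decomposition, and every point
of $D_z$ is an outlet of $D_z$. In particular $D_z$ contains all small
continua through $z$, so $\dim D_z\ge2$ by Remark~\ref{two}. For
$x_i\in U_i$, the elements $D_{x_0}$ and $D_{x_1}$ are distinct by (c). A
sheet meeting both would contain $x_0$ and $x_1$. Hence they are thinly
separated by Lemma~\ref{sep}, contrary to Proposition~\ref{HI}.
\end{proof}

We turn to covering spaces. By homogeneity, for each $v\in X$ there is a
point lying on no common sheet with $v$. By compactness, there is
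$\epsilon_0>0$ with the following property: for every set $V$ of diameter
$<\epsilon_0$ there is a point such that no sheet through it meets $V$.

Let $f_1,\dots,f_N$ be $\epsilon_0$-necks with pairwise disjoint supports.
Together they define a map $f$ from $X$ to a wedge of $N$ circles. Let $T$
be the universal cover of the wedge, a tree with edges of length $1$, and
let $F$ be the free group of deck transformations. Let
$\chi_j\colon T\to\R$ lift the retraction onto the $j$-th circle; it is
equivariant for the $j$-th exponent sum $\chi_j\colon F\to\Z$. Let
$\tilde X\subset X\times T$ be the induced covering of $X$, with the sum
metric. The projection $\tilde f\colon\tilde X\to T$ is proper.

Choose $\delta$ such that $\delta$-homeomorphisms move $f$ by less than
$1/4$. Each of them has a unique lift to $\tilde X$ which moves $\tilde f$
by less than $1/4$. These lifts generate a group $\Gamma$ commuting with
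$F$, and every $g\in\Gamma$ has finite displacement
$$\|g\|=\sup_x\operatorname{dist}(\tilde f(gx),\tilde f(x)).$$
Property (E1) holds for $\Gamma$ acting on $\tilde X$, for large $k$. So
the orbits of $\Gamma$ are clopen, and by (E2) each of them projects onto
$X$. Fix an orbit $Z$ and its stabilizer $\Lambda\subset F$. Then $Z\to X$
is a regular covering with group $\Lambda$. We have the following uniform
transitivity.
\begin{itemize}
\item[(U)] For every $R$ there is $D$ such that, if $x,y\in Z$ and
$\operatorname{dist}(\tilde f(x),\tilde f(y))\le R$, then $y=gx$ for some
$g\in\Gamma$ with $\|g\|\le D$.
\end{itemize}
Indeed, after translating by $\Lambda$, the points $x,y$ lie in a compact
set depending only on $R$. For a fixed $x_*\in Z$, the interiors of the
sets $\{gx_*:\|g\|\le k\}$, $k\in\mathbb N$, form an increasing cover of
$Z$, so one of them contains that compact set.

\begin{lem}\label{lift}
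Every sheet lifts to $\tilde X$. There is $c>0$ such that the image under
$\tilde f$ of every lifted sheet has diameter at most $c$.
\end{lem}

\begin{proof}
Let $S$ be a sheet, and let $r_j$ collapse the $j$-th circle of the wedge.
By (E2) and the choice of $\epsilon_0$, there is a composition $g$ of
$\delta$-homeomorphisms such that $g(S)$ misses $\supp f_j$. Since
$fg\simeq f$,
$$f|S\simeq fg|S=r_jfg|S\simeq r_jf|S.$$
This holds for all $j$, so $f|S\simeq r_1\cdots r_Nf|S$, which is
constant. Hence $f$ lifts to $T$ on a closed neighborhood of $S$. By
compactness, finitely many such neighborhoods suffice for all sheets.
\end{proof}

A \emph{chain of length $k$} is a sequence $x_0,\dots,x_k$ in $Z$ in which
any two consecutive points lie in a lifted sheet. The points which can be
joined by chains to a given point form a \emph{lifted leaf}. It is
connected and projects onto a leaf. The groups $\Gamma$ and $\Lambda$
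preserve chains.

\begin{pro}\label{line}
If $f$ is not null-homotopic, then $\Lambda$ is infinite cyclic and
$\tilde f(Z)$ lies within bounded distance of the axis of $\Lambda$.
Moreover, every lifted leaf is unbounded in both directions along this
axis.
\end{pro}

\begin{proof}
Suppose a lifted leaf has compact closure $Y$. As in Lemma~\ref{dense},
$Y$ is the closure of the lifted leaf of each of its points. So, for
$1\ne w\in\Lambda$, the sets $wY$ and $Y$ are equal or disjoint. They are
not equal, since $w$ preserves no non-empty bounded subset of $T$. By
Lemma~\ref{dense}, $Y$ then projects homeomorphically onto $X$. Thus $f$
lifts to $T$, a contradiction.

So lifted leaves are unbounded, $Z$ is not compact, and $\Lambda\ne1$. Fix
$1\ne w\in\Lambda$. Consider the set of ends of $T$ at which the image of
a lifted leaf accumulates. It is non-empty and closed. It does not depend
on the leaf, because $\Gamma$ is transitive and has finite displacements.
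Hence it is $w$-invariant, and so it contains an end of the axis of $w$.
Identify this axis with $\R$ so that this end is $+\infty$. For $x\in Z$,
let $p(x)\in\R$ be the point of the axis nearest to $\tilde f(x)$, and
$r(x)$ its distance from $\tilde f(x)$. For consecutive points $x,y$ of a
chain,
\begin{equation}\label{step}
r(x)>c\quad\Longrightarrow\quad p(y)=p(x)\ \text{ and }\ r(y)\ge r(x)-c.
\end{equation}

Call $p(x_k)-p(x_0)$ the \emph{progress} of a chain, and let $a_k\le kc$
be the supremum of the progress of chains of length $k$. The sequence
$a_k$ is non-decreasing, unbounded and subadditive.

We claim that $a_{k+l}\ge a_k+a_l-C$ for some constant $C\ge0$. Take two
chains with positive progress, and discard their initial and final steps
with zero progress. By \eqref{step}, $r\le c$ at their end points.
Translating the second chain by a power of $w$, we make the distance in
$T$ between its first point and the last point of the first chain at most
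$2c+\tau$, where $\tau$ is the translation length of $w$. By (U), we can
now attach the second chain to the first, losing at most $C=2D$ in
progress. This proves the claim. By Fekete's lemma, there is $\lambda$
such that
\begin{equation}\label{speed}
\lambda k\le a_k\le\lambda k+C\quad\text{for all }k,
\end{equation}
and $\lambda>0$ because $a_k$ is unbounded.

Suppose that $r$ is unbounded on $Z$. Choose an integer $m$ with
$\lambda m\ge C+1$, and let $O=\{x\in Z:r(x)>mc\}$. This set is non-empty,
open and $w$-invariant, and its complement is compact modulo $w$. So there
are $g_1,\dots,g_s\in\Gamma$ with $Z=\bigcup_\nu g_\nu^{-1}(O)$.

Given a chain of length $km$, some $g_\nu$ sends $l\ge k/s$ of the points
$x_0,x_m,\dots,x_{(k-1)m}$ into $O$. By \eqref{step}, the image of the
chain under $g_\nu$ makes no progress during the $m$ steps after each of
these points. Deleting those steps leaves at most $l+1$ chains of total
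length $(k-l)m$. So the progress of the image is at most
$$\lambda(k-l)m+(l+1)C\le\lambda km+C-l.$$
Consequently $a_{km}\le\lambda km+C-k/s+2\max_\nu\|g_\nu\|$, which
contradicts \eqref{speed} for large $k$.

Thus $r$ is bounded. So $\Lambda$ preserves the axis of $w$, and being
free on $T$, it is infinite cyclic. Finally, by \eqref{speed} there are
chains with arbitrarily large progress of either sign. Using powers of $w$
and (U), we can move them to start at any given point, with a bounded
change of progress.
\end{proof}

\begin{lem}\label{essential}
For every $\epsilon>0$ there is an $\epsilon$-neck on $X$ which is not
null-homotopic.
\end{lem}

\begin{proof}
Suppose not. For small $\epsilon$, take $u,f_1,\dots,f_N$ as in
\eqref{necks}, and the corresponding map $f$.

This map is null-homotopic. Otherwise, let $w$ generate $\Lambda$, and let
$e$ be an edge of its axis, lying over the $j$-th circle. Define
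$\theta\colon T\to\R$ so that $\theta(wt)=\theta(t)+1$, $\theta$ maps $e$
linearly onto $[0,1]$, and $\theta$ is constant on all edges other than
the $w^ke$. Then $\theta\tilde f|Z$ induces a map $X\to\R/\Z$ supported in
$\supp f_j$. It is not null-homotopic, since $\theta\tilde f$ is unbounded
on a connected set, namely a lifted leaf. This contradicts our assumption.

So $f$ has a lift $\bar f\colon X\to T$. By \eqref{necks}, the function
$\sum_j\chi_j\bar f-u$ is constant. Hence $\bar f(U_0)$ and $\bar f(U_1)$
are disjoint finite sets of vertices. Take an end vertex of the subtree
which they span. It is $\bar f(y)$ for some $y\in U_i$, and the edge of
the subtree at this vertex lies over some circle, say the $j$-th. Every
continuum from $y$ to $U_{1-i}$ then meets $\supp f_j$.

Let $\epsilon\to0$ along a sequence for which $i$ is constant, the points
$y$ converge to $y_*\in\cl U_i$, and the supports converge to a point $v$.
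Then $v\notin\inte X_i$, so $v\ne y_*$. By (E1), every continuum from
$y_*$ to $U_{1-i}$ contains $v$. Let $K$ be the closure of the union of
all continua in $X\setminus\{v\}$ which contain $y_*$. It is a
non-degenerate continuum with outlet $v$, and it misses $U_{1-i}$. This
contradicts Lemma~\ref{nooutlet}.
\end{proof}

We can now reach the final contradiction.

\begin{thm}\label{V2}
Every homogeneous continuum $X$ with $2\le\dim X\le\infty$ is a
$V^2$-continuum.
\end{thm}

\begin{proof}
Suppose not, so that all the preceding statements apply. Fix an
$\epsilon_0$-neck $f_1$ which is not null-homotopic. Let
$\hat X\subset X\times\R$ be its infinite cyclic covering, with height
function $\hat f\colon\hat X\to\R$ and deck transformation $\sigma$
raising the height by $1$. This is the case $N=1$ of the construction
above. The corresponding group $\hat\Gamma$ and $\sigma$ generate a
transitive group of uniformly continuous homeomorphisms, each with finite
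displacement. By Proposition~\ref{line}, all lifted leaves are unbounded
in both directions.

A compact set $W\subset\hat X$ is a \emph{wall} if there is a clopen set
$\Omega\supset W$ such that $\Omega\setminus W$ is the union of disjoint
open sets $\Omega^-$ and $\Omega^+$, with $\hat f$ bounded above on
$\Omega^-$ and bounded below on $\Omega^+$.

\begin{claim}\label{walls}
Every point of $\hat X$ lies in walls of arbitrarily small diameter.
\end{claim}

By Lemma~\ref{essential} and homogeneity, there are necks $f_2$, not
null-homotopic, whose supports are arbitrarily small and miss $\supp f_1$.
Apply Proposition~\ref{line} to the pair $f_1,f_2$, and let $w$ generate
$\Lambda$. For $j=1,2$ we have $\chi_j(w)\ne0$, since otherwise
$\chi_j\tilde f|Z$ would induce a real lift of $f_j$. Therefore
$(x,t)\mapsto(x,\chi_1(t))$ is an injective map of coverings
$Z\to\hat X$. It identifies $Z$ with a clopen set $\Omega$.

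The axis of $w$ contains an edge over the second circle. Let
$W\subset\Omega$ be the preimage of its midpoint; it is non-empty. Since
$\tilde f(Z)$ is within bounded distance of the axis, $W$ is a wall. The
height $\hat f$ is constant on $W$, and $W$ projects into $\supp f_2$. So
there are non-empty walls with diameters tending to $0$. After translation
by powers of $\sigma$, they accumulate at a point, and by (E1) we may
assume that they contain it. The claim follows by transitivity.

Claim~\ref{walls} has the following consequence.
\begin{itemize}
\item[$(*)$] A closed connected set which is unbounded in both directions
is an entire component of $\hat X$.
\end{itemize}
Indeed, it must meet every wall containing a point of its component.

A \emph{lower ray} is a closed connected set on which $\hat f$ is bounded
above but not below; \emph{upper rays} are defined symmetrically. Both
exist, by boundary bumping in the two-point compactification of $\hat X$.
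By transitivity, they exist through every point. Put
$$\phi(x)=\inf\{\sup\hat f(A): A\text{ is a lower ray containing }x\}.$$
We have $\phi\sigma=\phi+1$, and $|\phi(gx)-\phi(x)|\le\|g\|$ for
$g\in\hat\Gamma$. So $\phi$ is continuous by (E1), and $\phi-\hat f$ is
bounded. Note also that $\phi\le\sup\hat f(A)$ on any lower ray $A$.

\begin{claim}\label{sides}
If $W$ is a non-empty wall and $s<\phi<s'$ on $W$, then
$$\Omega\cap\{\phi\le s\}\subset\Omega^-\quad\text{and}\quad
\Omega\cap\{\phi\ge s'\}\subset\Omega^+.$$
\end{claim}

A point of $\Omega$ with $\phi\le s$ lies on a lower ray $A$ with
$\sup\hat f(A)<\min\phi(W)$. This ray misses $W$, so it lies in
$\Omega^-$. Now suppose that $y\in\Omega^-$ and $\phi(y)\ge s'$. By
boundary bumping, an upper ray through $y$ contains an upper ray
$B\subset\Omega^+\cup W$ meeting $W$. Through a point of $B\cap W$ there
is a lower ray $A$ with $\sup\hat f(A)<s'$. Then $A\cup B$ is closed,
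connected and unbounded in both directions. It lies in the component of
$y$ and misses $y$. This contradicts $(*)$ and proves the claim.

Let $s<s_0<s'<s+1$ and $\epsilon>0$. Through each point of the compact set
$\phi^{-1}(s_0)$ choose a wall of diameter $<\epsilon$ on which
$s<\phi<s'$. Finitely many of the corresponding clopen sets
$\Omega_1,\dots,\Omega_l$ cover $\phi^{-1}(s_0)$. They cover $\hat X$,
because every component meets $\phi^{-1}(s_0)$. By Claim~\ref{sides},
$$P=\bigcup_{i=1}^l\Big(W_i\setminus\bigcup_{j<i}\Omega_j\Big)$$
is a partition between $\{\phi\le s\}$ and $\{\phi\ge s'\}$, and it is
$\epsilon$-thin. Since $s'-s<1$, the covering projection is injective on
$P$. So the image of $P$ in $X$ is $\epsilon$-thin too.

Suppose that $\phi$ is not constant on a lift $\hat S$ of a sheet $S$.
Choose $s,s'$ as above, strictly between the minimum and the maximum of
$\phi$ on $\hat S$. Every continuum close enough to $S$ has a lift close
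to $\hat S$, which meets both $\{\phi\le s\}$ and $\{\phi\ge s'\}$. So all
continua in a fixed neighborhood of $S$ meet the image of $P$, whatever
$\epsilon$ is. This contradicts the definition of a sheet.

Thus $\phi$ is constant on lifted sheets, and hence on lifted leaves. But
lifted leaves are unbounded and $\phi-\hat f$ is bounded. This
contradiction completes the proof.
\end{proof}

\section{Remarks on higher dimensions}

A continuum of dimension one is never a $V^2$-continuum, so
Theorem~\ref{V2} characterizes the non-degenerate homogeneous
$V^2$-continua as those of dimension at least two.

The proof uses in an essential way that a thin partition splits into small
disjoint pieces. This is what reduces a partition to a single neck in
Proposition~\ref{HI} and produces the tree in Proposition~\ref{line}. We
have no substitute for partitions which are approximately one-dimensional.
For the same reason, we do not improve the statements of
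\cite[Theorem 4.7]{KKTV} concerning infinite-dimensional classes of
separators. By Theorem~\ref{anr}, a negative answer to the following
question would require a continuum $X$ which is not an ANR and has
$H^n(X;\Z)=0$.

\begin{qu}
Is every homogeneous continuum $X$ of finite dimension $n\ge3$ a
$V^n$-continuum?
\end{qu}

\end{document}
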